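\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\fix}{\operatorname{fix}}

\title{Elgot Algebras for Arbitrary Endofunctors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elgot algebra, iterative algebra, rational monad, congruence permutability}

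\begin{document}

\begin{abstract}
Ad\'amek, Milius and Velebil proved that the Elgot algebras for a finitary
endofunctor of a locally finitely presentable category are the
Eilenberg--Moore algebras for the monad of free iterative algebras. We drop
the hypothesis on the functor. The theorem remains true for every set functor
for which the monad exists, and for every infinite bound on the number of
variables. It also remains true in additive categories, where every Elgot
algebra turns out to be iterative. It fails for posets, graphs, nominal sets
and groups. If all objects are coproducts of connected ones, then it holds
for all functors precisely when every retract is a summand and every object
has a finitely presentable retract. In every category with finite coproducts
the Eilenberg--Moore algebras are still described by the two original axioms,
imposed on a larger class of equations. We also answer a question of Milius,
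Ad\'amek and Urbat about free algebras with effectful iteration.
\end{abstract}

\maketitle

\begin{flushright}\footnotesize
There is always a well-known solution to every human problem---\\
neat, plausible, and wrong.\\[2pt]
H.~L.~Mencken, \emph{Prejudices: Second Series}, 1920
\end{flushright}

\section{Introduction}

This paper concerns finite recursive specifications in algebras whose
operations need not be finitary. An example is the system
\begin{equation}\label{eq:ex}
x\approx F(x,y,x,y,\dots),\qquad y\approx a,
\end{equation}
where $F$ is an operation of countable arity and $a$ is an element of the
algebra. For an algebra $A$ of an endofunctor $H$, such a system is a
morphism $e\colon X\to HX+A$ with $X$ finitely presentable. The algebra is
\emph{iterative} if all these systems have unique solutions. It is an
\emph{Elgot algebra} if solutions are chosen subject to two axioms,
functoriality and compositionality.

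Free iterative algebras $RY$, when they exist, form a monad $\R$. The main
theorem of Ad\'amek, Milius and Velebil \cite[Theorem~4.8]{elgot} identifies
the Eilenberg--Moore algebras for $\R$ with the Elgot algebras, provided that
$H$ is a finitary functor on a locally finitely presentable (lfp) category.
But $\R$ exists much more often, for instance whenever $H$ is accessible. So
we ask:
\begin{equation}\label{eq:q}
\text{Are Elgot algebras the algebras for $\R$ whenever $\R$ exists?}
\end{equation}

The proof in \cite{elgot} starts from the fact that $RY$ is the colimit of
all finite systems with parameters in $Y$. For the operation in
\eqref{eq:ex} this colimit consists of trees with finitely many subtrees, and
it is not even closed under $F$. There is also a real obstacle. Consider
$\N$-sorted algebras with two unary operations $\sigma_0,\sigma_1$ on one
sort, required to coincide if all sorts are nonempty. In an iterative algebra
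with nonempty sorts the equations $x\approx\sigma_0(x)$ and
$x\approx\sigma_1(x)$ have the same solution. A finite system, however,
involves only finitely many sorts, and the axioms of an Elgot algebra do not
force the two chosen solutions to agree.

The answer to \eqref{eq:q} therefore depends on the base category. We prove
the following.
\begin{enumerate}
\item The answer is yes for every endofunctor of $\Set$. This holds for
systems with fewer than $\lambda$ variables, for every infinite cardinal
$\lambda$ (Theorem~\ref{thm:sets}). We also determine the set functors for
which $\R$ exists (Corollary~\ref{cor:exist}).
\item The answer is yes for every endofunctor of an additive category, because
there every Elgot algebra is iterative. The categories with this last
property are characterized by the Hagemann--Mitschke identities
(Theorems~\ref{thm:perm} and~\ref{thm:conv}).
\item In general the answer is no (Theorem~\ref{thm:strict}). Suppose that
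every object of an lfp category is a coproduct of connected ones, as for
presheaves, posets or nominal sets. Then the answer is yes for all functors
if and only if every retract is a summand and every object has a finitely
presentable retract (Theorem~\ref{thm:class}).
\item With no hypothesis on the functor, and only finite coproducts in the
category, the algebras for $\R$ are those with a functorial and compositional
choice of solutions for all \emph{determined} systems. These are the systems
that are uniquely solvable in every iterative algebra
(Theorem~\ref{thm:general}).
\end{enumerate}

\medskip\noindent{\bf Related Work:}
Iterative algebras go back to Nelson \cite{nelson}, and the monad $\R$ for
finitary functors was constructed in \cite{atwork}. When arbitrary objects of
variables are allowed, no finitarity is needed
\cite[Theorem~5.8]{elgot}. Goncharov, Milius and Rauch \cite{gmr} extended
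that case to parametrized monads. Other notions of a finite object of
variables were treated by Milius, Pattinson and Wi\ss mann \cite{mpw} and by
Urbat \cite{urbat}, again for functors preserving the colimits that match the
chosen notion. For equations without parameters, Ad\'amek, Haddadi and Milius
\cite{ahm} have a monadicity theorem that covers non-accessible set functors.

The closest later result is that of Milius, Ad\'amek and Urbat \cite{mau}.
They work in a variety, with free finitely generated objects of variables and
a functor preserving sifted colimits. They leave open whether the free algebra
on an arbitrary object $Y$ is the colimit of all systems with parameters in
$Y$. We show that this is true in congruence $n$-permutable varieties and
false in general (Theorem~\ref{thm:eff}).

We borrow the identities of Hagemann and Mitschke \cite{hm}, together with the
classical idea that they fail exactly when compatible orders are available.
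The notion of strictness is from Ad\'amek, Milius, Sousa and Wi\ss mann
\cite{amsw}. The arguments of Sections~\ref{sec:2} and~\ref{sec:3} adapt
those of \cite{elgot}.

\medskip\noindent{\bf Organization of the Paper:}
Section~\ref{sec:2} contains the definitions and three lemmas, and
Section~\ref{sec:3} the general description of the algebras for $\R$. The
positive answers to \eqref{eq:q} are in Sections~\ref{sec:4}
and~\ref{sec:5}. Section~\ref{sec:6} proves their converses.
Section~\ref{sec:7} treats the question from \cite{mau}.

\section{Iterative Algebras and Elgot Algebras}\label{sec:2}

\begin{asm}\label{asm:main}
We fix a locally small category $\A$ with finite coproducts, an arbitrary
endofunctor $H$, and a class of objects called \emph{small}. This class is
closed under finite coproducts, and every morphism $X\to Z+A$ with $X$ small
factorizes through $Z+p$ for some $p\colon P\to A$ with $P$ small.
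\end{asm}

\begin{exa}
The main example is the class of finitely presentable objects of an lfp
category. Others are the $\lambda$-presentable objects of a locally
$\lambda$-presentable category, the free finitely generated algebras of a
variety, and the class of all objects.
\end{exa}

\begin{defi}
An \emph{equation} in an object $A$ is a morphism $e\colon X\to HX+A$. It is
\emph{small} if $X$ is. A \emph{solution} of $e$ in an algebra
$\alpha\colon HA\to A$ is a morphism $s\colon X\to A$ with
$s=[\alpha\,Hs,\id]\,e$. An algebra is \emph{iterative} if every small
equation in it has exactly one solution.

A \emph{morphism of equations} $h\colon e\to f$ is a homomorphism of
coalgebras for $H(-)+A$. For $e\colon X\to HX+Y$, $k\colon Y\to Z$ and
$f\colon Y\to HY+A$ we put, as in \cite{elgot},
\begin{align*}
k\bullet e&=(HX+k)\,e,\\
f\boxplus e&=([H\inl,H\inr]+A)(HX+f)[e,\inr]\colon X+Y\to H(X+Y)+A.
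\end{align*}
\end{defi}

\begin{rem}\label{rem:facts}
The following facts are immediate from the definitions.
\begin{enumerate}
\item We have $k\bullet(f\boxplus e)=(k\bullet f)\boxplus e$, and
$\inr\colon f\to f\boxplus e$ is a morphism of equations.
\item $[s,t]$ solves $f\boxplus e$ iff $t$ solves $f$ and $s$ solves
$t\bullet e$.
\item If $h\colon e\to f$ and $t$ solves $f$, then $th$ solves $e$. If $k$ is
a homomorphism of algebras and $s$ solves $e$, then $ks$ solves $k\bullet e$.
\end{enumerate}
\end{rem}

\begin{defi}
Let $\E$ be a class of equations closed under $\boxplus$ and under all
$k\bullet(-)$. An \emph{$\E$-Elgot algebra} is an algebra $A$ with a chosen
solution $e^\dagger$ of every $e\in\E$ in $A$, subject to
\begin{align*}
e^\dagger&=f^\dagger h\quad\text{for }h\colon e\to f&&\text{(functoriality),}\\
(f^\dagger\bullet e)^\dagger&=(f\boxplus e)^\dagger\,\inl&&\text{(compositionality),}
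\end{align*}
for $e,f\in\E$ of the appropriate types. \emph{Morphisms} are the
homomorphisms $k$ with $ke^\dagger=(k\bullet e)^\dagger$ for all $e\in\E$. If
$\E$ is the class of small equations, we speak of \emph{Elgot algebras}.
\end{defi}

For finitary $H$, preservation of solutions implies being a homomorphism
\cite[Lemma~4.3]{elgot}. In general we have to require it, since small
equations need not see all of $\alpha$. By Remark~\ref{rem:facts}, an algebra
in which all equations from $\E$ have unique solutions is an $\E$-Elgot
algebra, and every homomorphism from an $\E$-Elgot algebra into it is a
morphism.

\begin{lem}\label{lem:abs}
Let $A$ be an $\E$-Elgot algebra, and let $g\colon W\to HW+A$ and
$e\colon X\to HX+W$ lie in $\E$. If $s\colon X\to W$ satisfies
$gs=[\inl\,Hs,g]\,e$, then $g^\dagger s=(g^\dagger\bullet e)^\dagger$.
\end{lem}

\begin{proof}
The hypothesis says that $[s,\id]\colon g\boxplus e\to g$ is a morphism of
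equations. So
$g^\dagger s=(g\boxplus e)^\dagger\inl=(g^\dagger\bullet e)^\dagger$.
\end{proof}

\begin{lem}\label{lem:lambek}
If $(E,\tau)$ with $\eta\colon Y\to E$ is a free iterative algebra or a free
$\E$-Elgot algebra on $Y$, then $k=[\tau,\eta]\colon HE+Y\to E$ is invertible.
\end{lem}

\begin{proof}
Give $E'=HE+Y$ the structure $\inl\,Hk$, so that $k$ is a homomorphism. For an
equation $e$ in $E'$, the map $s\mapsto ks$ is a bijection from the solutions
of $e$ to those of $k\bullet e$, with inverse $t\mapsto[\inl\,Ht,\id]\,e$.
Hence $E'$ is iterative if $E$ is.

If $E$ is an $\E$-Elgot algebra, let $e^\dagger$ be the solution with
$ke^\dagger=(k\bullet e)^\dagger$. In each of the two axioms both sides then
solve the same equation, by Remark~\ref{rem:facts}, and have the same
composite with $k$. So $E'$ is an $\E$-Elgot algebra and $k$ is a morphism.

In both cases freeness yields a morphism $i\colon E\to E'$ with $i\eta=\inr$,
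and $ki=\id$. Finally $ik=[\inl\,Hk\,Hi,\inr]=\id$.
\end{proof}

\begin{lem}\label{lem:beck}
If free $\E$-Elgot algebras exist on all objects, then the comparison functor
from $\E$-Elgot algebras to the Eilenberg--Moore category of the resulting
monad is an isomorphism.
\end{lem}

\begin{proof}
We apply Beck's theorem \cite[VI.7]{maclane}. Let $u,v\colon A\to B$ be
morphisms, and let $c\colon B\to C$, $s$ and $t$ in $\A$ satisfy $cu=cv$,
$cs=\id$, $ut=\id$ and $vt=sc$. Since $H$ preserves this split coequalizer,
$C$ has a unique algebra structure making $c$ a homomorphism, and $c$ is then
a coequalizer of algebras. For $e\in\E$ in $B$ we have
\begin{equation}\label{eq:beck}
ce^\dagger=cu(t\bullet e)^\dagger=cv(t\bullet e)^\dagger=c(sc\bullet e)^\dagger .
\end{equation}
Thus $e^*=c(s\bullet e)^\dagger$ is the unique choice of solutions in $C$ that
is preserved by $c$. It is clearly functorial, and \eqref{eq:beck} gives
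\[
(f^*\bullet e)^*=c\bigl((s\bullet f)^\dagger\bullet e\bigr)^\dagger
=c\bigl((s\bullet f)\boxplus e\bigr)^\dagger\inl=(f\boxplus e)^*\inl .
\]
If $hc$ preserves solutions, then
$he^*=(hcs\bullet e)^\dagger=(h\bullet e)^\dagger$. So $c$ is a coequalizer of
$\E$-Elgot algebras.
\end{proof}

\begin{defi}
We call $H$ \emph{Elgot-monadic} if a free iterative algebra $RY$ exists on
every object $Y$ and is a free Elgot algebra on $Y$.
\end{defi}

By Lemma~\ref{lem:beck}, this holds iff the category of Elgot algebras is
isomorphic over $\A$ to $\A^\R$, with every iterative algebra going to its
canonical $\R$-algebra. It is the precise meaning of \eqref{eq:q}.

\begin{rem}\label{rem:exist}
Suppose that $\A$ is locally presentable, the small objects form a set up to
isomorphism, and $H$ is accessible. Then free iterative algebras exist. Indeed,
the category of algebras is locally presentable and has free algebras $FX$
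\cite{ar}. For $e\colon X\to HX+P$ with $X$ and $P$ small, let $Q_e$ be the
coequalizer of the two homomorphisms $FX\to F(X+P)$ given by the two sides of
the equation. An algebra is iterative iff it is orthogonal to all the
homomorphisms $FP\to Q_e$. Small-orthogonality classes in locally presentable
categories are reflective \cite{ar}.
\end{rem}

\section{The Algebras for $\R$ in an Arbitrary Category}\label{sec:3}

In this section nothing beyond Assumption~\ref{asm:main} is used.

\begin{defi}
An equation $e\colon X\to HX+Y$ is \emph{determined} if $m\bullet e$ has
exactly one solution for every iterative algebra $A$ and every
$m\colon Y\to A$. We write $\D$ for the class of determined equations.
\end{defi}

The class $\D$ contains the small equations and is closed under
$k\bullet(-)$. It is closed under $\boxplus$ by Remark~\ref{rem:facts}. Every
iterative algebra is a $\D$-Elgot algebra.

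\begin{thm}\label{thm:general}
A free iterative algebra on $Y$ is the same thing as a free $\D$-Elgot algebra
on $Y$. Hence, whenever $\R$ exists, $\A^\R$ is isomorphic to the category of
$\D$-Elgot algebras.
\end{thm}

\begin{proof}
Let $(E,\tau,\eta)$ be free in either sense, and put $i=[\tau,\eta]^{-1}$
(Lemma~\ref{lem:lambek}). For an algebra $A$ and $m\colon Y\to A$, the
solutions of $m\bullet i$ are precisely the homomorphisms $h\colon E\to A$
with $h\eta=m$. If $A$ is iterative, there is exactly one of these. So
$i\in\D$.

Now let $A$ be a $\D$-Elgot algebra and put $h=(m\bullet i)^\dagger$. Let $s$
be any solution of a determined equation $e$ in $E$. Then
$is=[\inl\,Hs,i]\,e$, so Lemma~\ref{lem:abs} applies to $g=m\bullet i$ and
gives
\begin{equation}\label{eq:all}
hs=(h\bullet e)^\dagger .
\end{equation}
In particular $h$ is a morphism extending $m$.

Take $A=E$ and $m=\eta$. Freeness gives $(\eta\bullet i)^\dagger=\id$, and
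\eqref{eq:all} then shows that $E$ is iterative. Moreover, every morphism
$h'\colon E\to A$ extending $m$ satisfies
$h'=h'(\eta\bullet i)^\dagger=(m\bullet i)^\dagger$. So $E$ is free in both
senses. The last claim follows from Lemma~\ref{lem:beck}.
\end{proof}

If all objects are small, this is Theorem~5.8 of \cite{elgot}. In general,
\eqref{eq:q} asks whether the passage from small to determined equations can
be avoided.

\section{Permutable Objects of Variables}\label{sec:4}

For $p\colon X\to X+X+X$ and $a,b,c\colon X\to Z$ we write
$p(a,b,c)=[a,b,c]\,p$. Note that $k\,p(a,b,c)=p(ka,kb,kc)$.

\begin{defi}
An object $X$ is \emph{permutable} if there are
$p_1,\dots,p_n\colon X\to X+X+X$ such that, for all $a,b\colon X\to Z$,
\[
a=p_1(a,b,b),\qquad p_k(a,a,b)=p_{k+1}(a,b,b)\quad(k<n),\qquad p_n(a,a,b)=b .
\]
\end{defi}

\begin{exa}\label{ex:perm}
In an additive category every object is permutable, with $p_1(a,b,c)=a-b+c$.
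A variety has terms satisfying these identities iff it is congruence
$(n+1)$-permutable \cite{hm}. In that case its free algebras and their
retracts are permutable. This applies to groups, rings and Heyting algebras.
All finite Boolean algebras are permutable: the nontrivial ones are retracts
of free ones, and the trivial one satisfies $X+X\cong X$.
\end{exa}

\begin{thm}\label{thm:perm}
If all small objects are permutable, then every Elgot algebra for every
endofunctor is iterative. Consequently, every endofunctor with free iterative
algebras is Elgot-monadic.
\end{thm}

\begin{proof}
Let $s$ be a solution of a small equation $e\colon X\to HX+A$ in an Elgot
algebra. Put $\hat s=\inr\,s\colon X\to HX+A$. We claim that for every
$p\colon X\to X+X+X$,
\begin{equation}\label{eq:step}
p(e,e,\hat s)^\dagger=s\quad\text{implies}\quad p(e,\hat s,\hat s)^\dagger=s .
\end{equation}
This suffices. The equation $p_n(e,e,\hat s)=\hat s$ has only the solution
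$s$. Applying \eqref{eq:step} to $p_n,\dots,p_1$ in turn, we arrive at
$e^\dagger=p_1(e,\hat s,\hat s)^\dagger=s$.

To prove \eqref{eq:step}, write $e=b\bullet e_0$ with $b\colon P\to A$ and $P$
small. Let $W=X+X+X+P$, with injections $j_1,\dots,j_4$. Put $e'=(Hj_1+A)\,e$
and
\[
g=\bigl[\,p(e',e',\inr\,s),\ e',\ \inr\,s,\ \inr\,b\,\bigr]\colon W\to HW+A .
\]
Then $j_1\colon p(e,e,\hat s)\to g$ is a morphism of equations, so
$g^\dagger j_1=s$. As $g^\dagger$ solves $g$ and $s$ solves $e$, it follows
that $g^\dagger=[s,s,s,b]$. The equation
\[
f=p(j_4\bullet e_0,\ \inr\,j_2,\ \inr\,j_3)\colon X\to HX+W
\]
satisfies $[\inl\,Hj_1,g]\,f=p(e',e',\inr\,s)=gj_1$. By Lemma~\ref{lem:abs},
\[
s=g^\dagger j_1=(g^\dagger\bullet f)^\dagger=p(e,\hat s,\hat s)^\dagger .\qedhere
\]
\end{proof}

\section{Set Functors and Their Relatives}\label{sec:5}

An object is \emph{connected} if its hom-functor preserves coproducts. We call
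an lfp category \emph{locally connected} if every object is a coproduct of
connected ones, its \emph{components} (compare \cite{abmv}). Examples are
presheaves, posets, graphs and nominal sets.

In such a category a morphism sends each component into a component. The
summands of an object correspond to sets of components, and we use
set-theoretic notation for them. By the \emph{image} of a morphism we mean the
least summand through which it factorizes. The functor $\pi_0$ of components
preserves colimits, being left adjoint to the formation of copowers of $1$.

\begin{asm}\label{asm:R}
In this section $\A$ is locally connected, $\lambda$ is an infinite cardinal or
$\infty$, and the small objects are those with fewer than $\lambda$
components. We assume that
\begin{enumerate}
\item[(R1)] every split monomorphism is a coproduct injection, and
\item[(R2)] every object has a small retract.
\end{enumerate}
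\end{asm}

\begin{exa}
For every $\lambda$, this holds in $\Set$, in $\Set^S$ with $S$ finite, and
in $G$-sets for a finite group $G$. For uncountable $\lambda$ it also holds in
$\Set^\N$ and in nominal sets. In all these cases every subobject is a
summand. A small retract is obtained by choosing one component of each
isomorphism type that occurs.
\end{exa}

A subalgebra $c\colon C\to E$ of an Elgot algebra, with $c$ monic in $\A$, is
\emph{closed under solutions} if $(c\bullet e)^\dagger$ factorizes through $c$
for every small equation $e$ in $C$. The next result replaces the colimit
construction of \cite{elgot}.

\begin{prop}\label{prop:key}
Let $(E,\tau)$ be an Elgot algebra, and let $\eta\colon Y\to E$ be such that
\begin{enumerate}
\item[(a)] $[\tau,\eta]$ is invertible, and
\item[(b)] $\eta$ factorizes through no proper subalgebra closed under
solutions.
\end{enumerate}
Then $E$ is iterative, and it is a free Elgot algebra on $Y$.
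\end{prop}

\begin{proof}
We identify $E$ with $HE+Y$, so that $\tau$ and $\eta$ are inclusions of
complementary summands.

\smallskip\noindent(1) \emph{Admissible summands.}
By (R2) there are $j\colon Z\to E$ and $r\colon E\to Z$ with $Z$ small. Let
$z\colon Z\to E$ be the chosen solution of $\eta\bullet((Hr+Y)\,j)$, and let
$C_0$ be its image, a small summand. Call a summand of $E$ \emph{admissible}
if it contains $C_0$.

For admissible $C$, let $\rho\colon E\to E$ be the inclusion on $C$ and $zr$
on the complement of $C$. It retracts $E$ onto $C$. By (R1), $HC$ is therefore
a summand of $HE$, hence of $E$. If $C'$ is also admissible, then $\rho$ maps
$C'$ into $C\cap C'$. So $H\rho$ fixes $HC$ and maps $HC'$ into
$H(C\cap C')$. This proves
\begin{equation}\label{eq:int}
HC\cap HC'=H(C\cap C'),
\end{equation}
by the argument of Trnkov\'a \cite{trnkova} for set functors.

Call an admissible $C$ \emph{stable} if $C\subseteq HC\cup Y$. Since $z$ is a
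solution, $C_0$ is stable. From now on $V$ and $W$ denote small admissible
summands. Put $\partial W=W\setminus HW$, and let
$\varepsilon_W\colon W\to HW+\partial W$ be the inclusion.

\smallskip\noindent(2) \emph{Coherent morphisms.}
Fix an Elgot algebra $(A,\alpha)$ and $m\colon Y\to A$. For admissible $C$,
call $t\colon C\to A$ \emph{coherent} if $ts=(t\bullet e)^\dagger$ whenever
$e\colon X\to HX+C$ is small and $s\colon X\to C$ solves it in $E$. The image
of $s$ and the parameters of $e$ lie in some $W\subseteq C$. Hence $t$ is
coherent iff its restrictions to all sufficiently large $W\subseteq C$ are.

Every $b\colon\partial W\to A$ has a unique coherent extension to $W$, namely
$(b\bullet\varepsilon_W)^\dagger$. For uniqueness, note that the inclusion of
$W$ solves $\varepsilon_W$ in $E$. For existence, let $s\colon X\to W$ solve
$e\colon X\to HX+W$ in $E$. Then
\[
\varepsilon_W\,s=[\inl\,Hs,\varepsilon_W]\,e ,
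\]
because both sides become $s$ under the inclusion $HW+\partial W\to E$. So
Lemma~\ref{lem:abs} applies to $g=b\bullet\varepsilon_W$, and $g^\dagger$ is
coherent. Being a solution, $g^\dagger$ equals $b$ on $\partial W$ and
$\alpha\,Hg^\dagger$ on $W\cap HW$.

If $t$ is any morphism defined on a summand containing $\partial W$, we write
$t_W$ for the coherent extension of $t|_{\partial W}$.

\smallskip\noindent(3) \emph{If $C$ is stable, and two coherent morphisms on
$W$ and on $C$ agree on $\partial W\cap C$, then they agree on $W\cap C$.}
Indeed, \eqref{eq:int} gives $C\cap HW\subseteq H(W\cap C)$. Thus
$\partial(W\cap C)\subseteq\partial W\cap C$, and uniqueness in~(2) applies.

\smallskip\noindent(4) \emph{A maximal approximation.}
An \emph{approximation} is a pair $(C,t)$ such that $C$ is stable,
$t\colon C\to A$ is coherent, and $t$ is the restriction of
$[\alpha\,Ht,m]\colon HC+Y\to A$. Since $\partial C_0\subseteq Y$, the pair
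$(C_0,m_{C_0})$ is an approximation.

The union $(C,t)$ of a nonempty chain $(C_\beta,t_\beta)$ of approximations is
again one. Only coherence needs an argument. For $W\subseteq C$, the morphism
$t_W$ agrees with $t$ on every $W\cap C_\beta$ by~(3), so $t_W=t|_W$. By
Zorn's lemma there is a maximal approximation $(C,t)$.

\smallskip\noindent(5) \emph{$C$ is a subalgebra containing $Y$.}
Put $C'=HC\cup Y$ and $t'=[\alpha\,Ht,m]$. Then $C'$ is stable, $t'$ extends
$t$, and so $t'$ is the restriction of $[\alpha\,Ht',m]$.

Let $W\subseteq C'$. The morphism $t'_W$ agrees with $t'$ on $\partial W$,
hence on $W\cap C$ by~(3). The rest of $W$ is $W\cap HW$, which lies in
$H(W\cap C)$ by \eqref{eq:int}. There we have
$t'_W=\alpha\,Ht'_W=\alpha\,Ht=t'$. So $t'$ is coherent, and $C'=C$ by
maximality. In particular, $t$ is a homomorphism extending $m$.

\smallskip\noindent(6) \emph{$C$ is closed under solutions.}
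Let $s\colon X\to E$ solve a small equation $e\colon X\to HX+C$. Let $V$ be
the union of $C_0$, the image of $s$, and the components of $C$ met by $e$.
Each component of $X$ is sent by $s$ into $HV$ or into $C$, so
$\partial V\subseteq C$. Hence $C'=C\cup V$ is stable.

By~(3), $t$ and $t_V$ glue to a morphism $t'\colon C'\to A$. It is the
restriction of $[\alpha\,Ht',m]$, since on $V\setminus C\subseteq HV$ we have
$t_V=\alpha\,Ht_V$. Now let $V\subseteq W\subseteq C'$. Then
$\partial W\subseteq C$, and $t_W$ agrees with $t$ on $W\cap C$ by~(3). In
particular it agrees with $t$ on $\partial V$, hence with $t_V$ on $V$ by~(2).
Thus $t_W=t'|_W$, and $t'$ is coherent. By maximality, $V\subseteq C$.

\smallskip\noindent(7) \emph{Conclusion.}
By (b) we have $C=E$. So $t\colon E\to A$ is a morphism of Elgot algebras
extending $m$. It is unique by (b), because the equalizer of two morphisms is
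a subalgebra closed under solutions. For $A=E$ and $m=\eta$ we get $t=\id$.
Coherence of $\id$ says that every solution of a small equation in $E$ is the
chosen one.
\end{proof}

\begin{thm}\label{thm:sets}
Under Assumption~\ref{asm:R}, let $H$ be an arbitrary endofunctor. A free
iterative algebra on $Y$ is the same thing as a free Elgot algebra on $Y$.
Hence, whenever $\R$ exists, the category of Elgot algebras is isomorphic to
$\A^\R$.
\end{thm}

\begin{proof}
Let $E$ be free in either sense. Condition (a) of
Proposition~\ref{prop:key} is Lemma~\ref{lem:lambek}. A subalgebra closed
under solutions is again an Elgot algebra, and it is iterative if $E$ is. If
it contains $\eta$, then its inclusion has a section by freeness. This
proves~(b). Now apply Proposition~\ref{prop:key} and Lemma~\ref{lem:beck}.
\end{proof}

\begin{cor}\label{cor:exist}
For a set functor $H$ and finite systems of equations, the following are
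equivalent:
\begin{enumerate}
\item free iterative algebras exist on all sets;
\item $|H\kappa|\le\kappa$ for arbitrarily large cardinals $\kappa$;
\item $H$ is Elgot-monadic.
\end{enumerate}
\end{cor}

\begin{proof}
We have (1)$\Leftrightarrow$(3) by Theorem~\ref{thm:sets}, and
(1)$\Rightarrow$(2) by Lemma~\ref{lem:lambek}. Assume~(2). Given $Y$, choose an
infinite $\kappa\ge|Y|$ with $|H\kappa|\le\kappa$. Let $H^\circ X$ be the
union of the images of all $Hq$, for $q\colon n\to X$ with $n$ finite. This
subfunctor is finitary \cite{amsw} and agrees with $H$ on finite sets.

The free iterative $H^\circ$-algebra $A$ on $\kappa$ is the colimit of all
finite equations in $\kappa$, and $A\cong H^\circ A+\kappa$ \cite{atwork}.
Counting these equations gives $|A|=\kappa$. So we can extend the algebra
structure to $\alpha\colon HA\to A$, and choose $m\colon Y\to A$, in such a
way that $[\alpha,m]$ is injective. Finite equations only involve $H^\circ$,
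so $(A,\alpha)$ is iterative.

Let $E$ be the least subalgebra of $A$ that contains $m[Y]$ and is closed
under solutions. The map $HE+Y\to E$ is surjective, because its image is
another such subalgebra. It is injective, because either $E\to A$ is a split
monomorphism or $E=\emptyset$. By Proposition~\ref{prop:key}, $E$ is a free
iterative algebra on $Y$.
\end{proof}

\section{Necessity of the Hypotheses}\label{sec:6}

\begin{asm}
In this section $\A$ is locally presentable and the small objects form a set
up to isomorphism. Thus accessible functors have free iterative algebras
(Remark~\ref{rem:exist}). We write $I\otimes G$ for the coproduct of $I$
copies of $G$, and $\nabla$ for codiagonals.
\end{asm}

\begin{defi}\label{def:ord}
Given $g\colon G\to D$ with $G$ small, put $A=D+D$, $a_0=\inl\,g$ and
$a_1=\inr\,g$. Let $\le$ be the least preorder on $\A(G,A)$ such that
\[
[\id,a_0]\,p\le[\id,a_1]\,p\qquad\text{for all }p\colon G\to A+G .
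\]
We call $D$ \emph{orderable} if $a_1\not\le a_0$ for some such $g$.

We call $D$ \emph{strict} if for every $b\colon B\to D$ with $B$ small there
is an endomorphism $u$ of $D$ that factorizes through a small object and
satisfies $ub=b$.
\end{defi}

When small means finitely presentable, the lfp categories in which all objects
are strict are the \emph{strictly lfp} categories of \cite{amsw}.

\begin{rem}\label{rem:ord}
A small object $G$ that is not permutable is orderable, via $g=\id$. Indeed,
after reordering summands the generating inequalities read
$p(a_0,a_0,a_1)\le p(a_0,a_1,a_1)$. A chain of these leading from $a_1$ up to
$a_0$ is a family $p_n,\dots,p_1$ showing that $G$ is permutable.
\end{rem}

\begin{construction}\label{con}
Let $g\colon G\to D$ show that $D$ is orderable, and keep the notation of
Definition~\ref{def:ord}. For $x\colon G\to A$ put $\chi(x)=1$ if $a_1\le x$,
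and $\chi(x)=0$ otherwise. Then $\chi(a_k)=k$.

Let $L\colon\A\to\Set$ be a functor. Suppose that for every $w\colon X\to D$
with $X$ small we are given a set $M_w\subseteq LX$, such that
$M_{wh}=(Lh)^{-1}M_w$ for all $h$ with small domain. Put
\[
KX=\A(G,X)\times LX,\qquad HX=KX\otimes G .
\]
Let $\alpha\colon HA\to A$ be $a_{\chi(x)}$ on the summand $(x,l)$. For
$e\colon X\to HX+A$ put $\bar e=[g\nabla,\nabla]\,e\colon X\to D$.
\end{construction}

\begin{lem}\label{lem:buchi}
The algebra $(A,\alpha)$ has an Elgot algebra structure with the following
property. If $e$ is small and $ex$ is the injection of the summand $(x,l)$ of
$HX$, then $e^\dagger x=a_1$ for $l\in M_{\bar e}$, and $e^\dagger x=a_0$
otherwise.
\end{lem}

\begin{proof}
(1) \emph{Nested fixed points.}
For a monotone map $\Phi$ on the subsets of a set $I$, and for $M\subseteq I$,
put
\[
\fix(\Phi,M)=\nu T.\,\mu U.\,\Phi\bigl((T\cap M)\cup(U\setminus M)\bigr),
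\]
where $\mu$ and $\nu$ denote least and greatest fixed points. This is the
usual formula for a B\"uchi condition \cite{an}, and it is a fixed point of
$\Phi$. We need two standard properties.

First, suppose that $k\colon J\to I$ satisfies $k^{-1}\Phi=\Psi k^{-1}$ with
$\Psi$ monotone. Then
\begin{equation}\label{eq:transfer}
k^{-1}\fix(\Phi,M)=\fix(\Psi,k^{-1}M).
\end{equation}
This follows by transfinite induction on the approximants, since $k^{-1}$
preserves all unions and intersections.

Second, suppose that $I=I_1+I_2$ and
$\Phi(S_1,S_2)=(\Phi_1(S_1,S_2),\Phi_2(S_2))$. Beki\'c's rule \cite{an},
applied to $\mu$ and then to $\nu$, gives
\begin{equation}\label{eq:bekic}
\fix(\Phi,(M_1,M_2))=\bigl(\fix(\Phi_1(-,F),M_1),\,F\bigr),\qquad F=\fix(\Phi_2,M_2).
\end{equation}

\smallskip\noindent(2) \emph{The chosen solutions.}
For $S\subseteq I$, let $a_S\colon I\otimes G\to A$ be $a_1$ on the summands in
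$S$ and $a_0$ on the others. For every $z\colon G\to I\otimes G+A$, the map
$S\mapsto\chi([a_S,\id]\,z)$ is monotone. Indeed, let $S\subseteq S'$. Define
$q\colon I\otimes G+A\to A+G$ to be $\inr$ on the summands in $S'\setminus S$
and $\inl\,[a_S,\id]$ elsewhere. Then
\[
[a_S,\id]\,z=[\id,a_0]\,qz\le[\id,a_1]\,qz=[a_{S'},\id]\,z .
\]
For a small $e\colon X\to HX+A$ and $S\subseteq KX$ put
\[
e_S=[a_S,\id]\,e,\qquad\Phi_e(S)=\{(x,l):\chi(e_S\,x)=1\},\qquad
N_e=\A(G,X)\times M_{\bar e}.
\]
The map $\Phi_e$ is monotone, and $\nabla e_S=\bar e$ for all $S$. Since
$\alpha\,He_S=a_{\Phi_e(S)}$, every fixed point $S$ of $\Phi_e$ yields a
solution $e_S$. We define $e^\dagger=e_S$ for $S=\fix(\Phi_e,N_e)$.

\smallskip\noindent(3) \emph{Functoriality.}
Let $h\colon e\to f$ and $k=Kh$. Then $f_S\,h=e_{k^{-1}S}$. It follows that
$\bar fh=\bar e$, that $k^{-1}N_f=N_e$, and that $k^{-1}\Phi_f=\Phi_ek^{-1}$.
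By \eqref{eq:transfer}, $f^\dagger h=e^\dagger$.

\smallskip\noindent(4) \emph{Compositionality.}
Let $d=f\boxplus e$ and $k=[K\inl,K\inr]$, and write $k^{-1}S=(S_1,S_2)$. Then
$d_S=[(f_{S_2}\bullet e)_{S_1},f_{S_2}]$. Consequently
\[
k^{-1}\Phi_d(S)=\bigl(\Phi_{f_{S_2}\bullet e}(S_1),\Phi_f(S_2)\bigr),\qquad
k^{-1}N_d=(N_{f^\dagger\bullet e},N_f).
\]
The first pair is monotone in $(S_1,S_2)$ by~(2). So \eqref{eq:transfer} and
\eqref{eq:bekic} give $d^\dagger=[(f^\dagger\bullet e)^\dagger,f^\dagger]$.

\smallskip\noindent(5) Suppose that $ex$ is the injection of $(x,l)$. Then
$(x,l)\in\Phi_e(S)$ iff $(x,l)\in S$. Apply \eqref{eq:transfer} to the
inclusion of $\{(x,l)\}$ into $KX$, and use $\fix(\id,M)=M$. This gives the
stated value of $e^\dagger x$.
\end{proof}

\begin{thm}\label{thm:conv}
Every Elgot algebra for every endofunctor of $\A$ is iterative if and only if
all small objects are permutable.
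\end{thm}

\begin{proof}
One direction is Theorem~\ref{thm:perm}. Let $G$ be small and not permutable.
By Remark~\ref{rem:ord} we may apply Lemma~\ref{lem:buchi} with $D=G$, with
$L$ constant of value $1$, and with $M_w=\emptyset$. The injection $G\to HG$
indexed by $\id_G$ is an equation with the two distinct solutions $a_0$
and~$a_1$.
\end{proof}

\begin{thm}\label{thm:strict}
If every accessible endofunctor of $\A$ is Elgot-monadic, then every orderable
object is strict.
\end{thm}

\begin{proof}
Let $D$ be orderable via $g\colon G\to D$, and suppose that $b\colon B\to D$
shows that $D$ is not strict. Let $LX$ be the quotient of
$\A(B,X)\times\{0,1\}$ that identifies $(y,0)$ with $(y,1)$ whenever $y=vb$
for some $v\colon D\to X$. Write $\langle y,k\rangle$ for the classes. The
functor $L$ is a pushout of hom-functors, so the functor $H$ of
Construction~\ref{con} is accessible.

For $w\colon X\to D$ with $X$ small, put $M_w=\{\langle y,1\rangle:wy=b\}$. If
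$wy=b$, then $y$ is not of the form $vb$, since otherwise $u=wv$ would fix
$b$. Hence $\langle y,k\rangle\in M_w$ iff $k=1$ and $wy=b$. This proves
$M_{wh}=(Lh)^{-1}M_w$. Let $A$ be the Elgot algebra of Lemma~\ref{lem:buchi}.

For $k=0,1$ define $e_k\colon G+B\to H(G+B)+D$ to be $b$ on $B$, and to be the
injection of $(\inl,\langle\inr,k\rangle)$ on $G$. For every algebra $C$ and
every $m\colon D\to C$, the equations $m\bullet e_0$ and $m\bullet e_1$ have
the same solutions, because $\langle mb,0\rangle=\langle mb,1\rangle$. So
$(\eta\bullet e_0)^\dagger=(\eta\bullet e_1)^\dagger$ in the free iterative
algebra $RD$.

In $A$, with $m=\inl$, we have $\overline{m\bullet e_k}=[g,b]$. By
Lemma~\ref{lem:buchi}, $(m\bullet e_k)^\dagger\inl=a_k$. So no morphism of
Elgot algebras $RD\to A$ extends $m$.
\end{proof}

\begin{exa}
Suppose that $\A$ has a zero object and a small object $G$ that is not
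permutable. Every $D+G$ is then orderable via $g=\inr$, since the projection
$(D+G)+(D+G)\to G+G$ preserves the preorders. Strictness passes to retracts.
So some accessible functor fails to be Elgot-monadic unless all objects are
strict.

This applies to groups, with the finitely presentable ones as small objects.
A finitely generated group that is not finitely presentable is not strict. And
$G=\mathbb{Z}/2$ is not permutable: every involution in $G+G+G$ is conjugate
to one of the three generators, so the conjugates of $a_1$ form an upper set
that misses $a_0$.
\end{exa}

Strictness is not sufficient. There is a second obstruction, which comes from
retracts.

\begin{prop}\label{prop:retract}
Let $\A$ be locally connected, and let small mean finitely presentable.
Suppose that $m\colon B\to P$ is a non-invertible split monomorphism between
connected small objects. Then some accessible endofunctor is not
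Elgot-monadic.
\end{prop}

\begin{proof}
Let $rm=\id$. Note that $\id_P$ does not factorize through $m$.

\smallskip\noindent(1) \emph{The functor.}
Let $HX$ be the object freely generated by morphisms
\[
\beta(x)\colon B\to HX,\qquad\sigma(p,x)\colon B\to HX,\qquad
\kappa(x,\vec y\,)\colon P\to HX,
\]
for $x\in\A(B,X)$, $p\in\A(P,X)$ and $\vec y\in\A(B,X)^\N$, subject to
\[
\sigma(p,pm)=\beta(pm),\qquad\kappa(x,\vec y\,)\,m=\beta(x).
\]
As a colimit of copowers by hom-functors, $H$ is accessible. The object $HX$
has one component for each $\beta(x)$, and one for each $\sigma(p,x)$ with
$x\ne pm$. In both cases we call $x$ the \emph{argument} of the component. We
use the letters $\beta,\sigma,\kappa$ also for the operations of an algebra.

\smallskip\noindent(2) \emph{The algebra.}
Let $A=\N\otimes P$, with injections $\iota_n$. If $x\colon B\to A$ lands in
the $n$-th summand, put $|x|=n$. Define
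\[
\beta(x)=\sigma(p,x)=\iota_{|x|}m,\qquad
\kappa(x,\vec y\,)=\begin{cases}
\iota_{|x|}&\text{if $\{|y_n|:n\in\N\}$ is infinite,}\\
\iota_{|x|}mr&\text{otherwise.}
\end{cases}
\]
A morphism $s\colon X\to A$ is given by $\nabla s\colon X\to P$ and a
labelling $\pi_0X\to\N$. Let $X$ be small, so that $\pi_0X$ is finite. Then
$\nabla\alpha\,Hs$ is the morphism $\rho\colon HX\to P$ that equals $m$ on the
generators $\beta,\sigma$ and $mr$ on the generators $\kappa$. It does not
depend on $s$, and it factorizes through $m$.

Let $e\colon X\to HX+A$ be small, and put $\bar e=[\rho,\nabla]\,e$. Call a
component of $X$ \emph{inner} if $e$ sends it into a component of $HX$. Its
\emph{successor} is the component of $X$ in which the argument of that
component lands. Then $s$ is a solution iff $\nabla s=\bar e$, every inner
component has the label of its successor, and every other component has the
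label prescribed by $e$. So we only have to choose labels for the components
whose path of successors is infinite.

Call an inner component \emph{marked} if $e$ sends it into a component
$\sigma(p,x)$ with $x\ne pm$ and $\bar ep=\id_P$. Choose the label $1$ if the
path contains infinitely many marked terms, and $0$ otherwise. This defines
$e^\dagger$.

\smallskip\noindent(3) \emph{The axioms.}
A morphism $h\colon e\to f$ preserves and reflects inner components, commutes
with successors, and satisfies $\bar fh=\bar e$. Hence it reflects marks. It
also preserves the marks on an infinite path. Indeed, if $\bar ep=\id_P$, then
$p$ lands in a component that is not inner, since $\rho$ factorizes through
$m$. On an infinite path $x$ lands in an inner component, so $hx\ne hpm$. This
proves functoriality.

By functoriality and Remark~\ref{rem:facts}, $(f\boxplus e)^\dagger\inl$
solves $f^\dagger\bullet e$. An infinite path of $f^\dagger\bullet e$ is also a
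path of $f\boxplus e$. It has the same marks there, because
$\overline{f\boxplus e}\,\inl=\overline{f^\dagger\bullet e}$. This proves
compositionality.

\smallskip\noindent(4) \emph{The contradiction.}
Let $Y=\N\otimes B$, and let $y_n\colon B\to RY$ be the components of $\eta$.
Let $q\colon B\to RY$ be the unique morphism with $q=\beta(q)$, and put
$p=\kappa(q,\vec y\,)$. Then $pm=\beta(q)=q$, and so $\sigma(p,q)=\beta(q)=q$.
Thus $[q,p]$ is the unique solution of
\[
e=\sigma(\inr,\inl)+p\colon B+P\to H(B+P)+RY .
\]
Suppose that a morphism $h\colon RY\to A$ of Elgot algebras extends
$\N\otimes m$. The loop defining $q$ is unmarked, so $hq=\iota_0m$, and
therefore $hp=\iota_0$. In $h\bullet e$ the component $B$ is then marked and
is its own successor. This gives $hq=\iota_1m$, a contradiction.
\end{proof}

\begin{thm}\label{thm:class}
Let $\A$ be a locally connected lfp category, and let small mean finitely
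presentable. The following are equivalent:
\begin{enumerate}
\item every endofunctor with free iterative algebras is Elgot-monadic;
\item every accessible endofunctor is Elgot-monadic;
\item every split monomorphism is a coproduct injection, and every object has
a finitely presentable retract.
\end{enumerate}
\end{thm}

\begin{proof}
A small object $X$ has finitely many components, and each component $X'$ is
small. For the latter, note that $\A(X',-)$ is a coproduct summand of the
finitary functor $\A(X,(-)+1)$.

(3)$\Rightarrow$(1). A small retract of a connected object is a non-initial
summand, hence the whole object. So the small objects are those with finitely
many components, and Theorem~\ref{thm:sets} applies with $\lambda=\omega$.

(1)$\Rightarrow$(2) holds by Remark~\ref{rem:exist}.

(2)$\Rightarrow$(3). Every non-initial object $D$ admits some $g\colon G\to D$
with $G$ small and connected. The morphisms $G\to D+D$ that land in the
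right-hand summand form an upper set for $\le$. So $D$ is orderable. By
Theorem~\ref{thm:strict}, all objects are strict.

Every morphism $B\to P$ between connected small objects is epic. Indeed, the
pushout $P+_BP$ is connected and small, so by
Proposition~\ref{prop:retract} both of its injections are inverse to the
codiagonal.

Let $D$ be connected, and choose $b\colon B\to D$ with $B$ connected and
small. Then $D$ is a filtered colimit of connected small objects under $B$, so
$b$ is epic. The endomorphism $u$ with $ub=b$ given by strictness is therefore
the identity, and $D$ is finitely presentable.

Thus Proposition~\ref{prop:retract} applies to all split monomorphisms between
connected objects, and these are invertible. An arbitrary split monomorphism
is injective on components and splits on each of them, so it is a coproduct
injection. Finally, strictness gives morphisms $D\to Z\to D$ with $Z$ small,
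for every object $D$. The image of $Z$ is a finitely presentable retract
of~$D$.
\end{proof}

\begin{exa}
The first half of (3) fails for posets, for graphs and for $\Set^\to$. The
second half fails in $\Set^\N$ for the terminal object. It fails in nominal
sets for the set of all nonempty finite sets of atoms. So each of these
categories has an accessible functor for which the answer to \eqref{eq:q} is
negative.
\end{exa}

\section{Effectful Equations}\label{sec:7}

Let $\A$ be a variety, let the small objects be the free finitely generated
ones, and let $H$ preserve sifted colimits. The \emph{ffg-Elgot algebras} of
Milius, Ad\'amek and Urbat \cite{mau} have a compositional choice of solutions
which is \emph{weakly functorial}. This means that
$(p\bullet e)^\dagger=(p\bullet f)^\dagger h$ whenever $h\colon e\to f$ is a
morphism of small equations in a small object $P$, and $p\colon P\to A$.

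Let $\varphi H$ be the colimit of all $H$-coalgebras with small carrier. It is
proved in \cite{mau} that $\varphi H$ is the initial ffg-Elgot algebra, that
free ffg-Elgot algebras exist, and that the one on a free object $Y$ is
$\varphi(H(-)+Y)$. The authors ask whether the last statement holds for all
$Y$.

\begin{thm}\label{thm:eff}
\begin{enumerate}
\item If $\A$ is congruence $n$-permutable for some $n$, then ffg-Elgot
algebras are the same as iterative algebras, and $\varphi(H(-)+Y)$ is the free
one on every object $Y$.
\item For some $\A$ and $H$ there is a six-element ffg-Elgot algebra whose
choice of solutions is not functorial. If $Y$ is its underlying object, then
in the free ffg-Elgot algebra on $Y$ the solutions $(\eta\bullet e)^\dagger$
do not form a cocone on the diagram defining $\varphi(H(-)+Y)$. In
particular, they do not exhibit it as that colimit.
\end{enumerate}
\end{thm}

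\begin{proof}
(1) The proof of Theorem~\ref{thm:perm} uses functoriality only for $j_1$ and,
through Lemma~\ref{lem:abs}, for $[j_1,\id]$. Both are already morphisms of
equations in the small object $X+P$, before $[s,b]$ is applied. So weak
functoriality suffices, and the first claim follows from
Example~\ref{ex:perm}.

Applied to $H(-)+Y$, this shows that $\varphi(H(-)+Y)$ is the initial
iterative algebra for that functor. An iterative algebra for $H(-)+Y$ is just
an iterative $H$-algebra with a morphism from $Y$.

\smallskip\noindent(2) Let $\A$ consist of all algebras with a constant $c$
and a binary operation $*$. Let $HX$ be generated by symbols $\sigma(t,t')$,
for $t,t'\in X$, subject to $\sigma(t,t)=c$. This functor preserves sifted
colimits, since it is built by colimits from finite powers of the underlying
set.

Let $Z$ be free on $\{a,b\}$, and let $T$ be the final coalgebra for $H(-)+Z$.
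All equations in $T$ have unique solutions \cite{milius}. Since $T\cong HT+Z$,
the object $T$ is freely generated by $a$, $b$ and the $\sigma(t,t')$ with
$t\ne t'$. Let $(u,v)$ be the solution in $T$ of
\begin{equation}\label{eq:sys}
x\approx\sigma(x,y)*a,\qquad y\approx\sigma(x,y)*b .
\end{equation}
Then $u\ne v$. The set $J=\{u,v,\sigma(u,v),a,b\}$ does not contain $c$. If it
contains $t*t'$ or $\sigma(t,t')$, then it contains $t$ and $t'$. So
collapsing $T\setminus J$ to a point gives a homomorphism $q\colon T\to A$ onto
a six-element $H$-algebra, in which $c$ is absorbing.

Let $e_0\colon X\to HX+P$ with $X$ and $P$ small, and let $p,p'\colon P\to T$
satisfy $qp=qp'$. We claim that the solutions $s$ of $p\bullet e_0$ and $s'$ of
$p'\bullet e_0$ satisfy $qs=qs'$. Consider the generators $x$ of $X$ with
$s(x)\in J$. Every generator of $X$ or $P$ that occurs in such an $e_0(x)$
again has its value in $J$. So these generators form a subsystem, on whose
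parameters $p$ and $p'$ agree. By uniqueness of solutions, $s'(x)=s(x)$ for
all of them. The claim follows by symmetry.

Every small equation in $A$ has the form $e=qp\bullet e_0$, and we put
$e^\dagger=q(p\bullet e_0)^\dagger$. This is well defined. Indeed, $A$ is the
sifted colimit of all small objects over it, and $\A(X,HX+(-))$ preserves that
colimit. So two presentations of $e$ are connected by a zigzag of morphisms
over $A$, and the claim applies to each step. Weak functoriality and
compositionality are inherited from $T$.

Now read \eqref{eq:sys} as an equation $e$ in $A$, and let $f$ be the equation
$z\approx c$. Since $c*a=c*b=c$ in $A$, the homomorphism $h$ sending both $x$
and $y$ to $z$ is a morphism $e\to f$. But
$e^\dagger(x)=q(u)\ne c=f^\dagger h(x)$. Finally, $\id\colon Y\to A$ extends to
a solution-preserving morphism from the free algebra on $Y$. So
$(\eta\bullet e)^\dagger\ne(\eta\bullet f)^\dagger h$ there.
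\end{proof}

\section{Summary and Future Work}

Functoriality and compositionality describe the algebras for the monad of free
iterative algebras for every functor, provided that they are imposed on all
determined equations. Finite equations suffice for every functor on sets and
on additive lfp categories, but not in general. For locally connected lfp
categories we have found exactly when they suffice.

The classification of all lfp categories remains incomplete. If every finitely
presentable object is permutable, then all accessible functors are
Elgot-monadic. If some orderable object is not strict, then they are not. We
have not decided the case of a category that is not locally connected, has a
non-permutable finitely presentable object, and has only strict orderable
objects.

For finitary $H$, the monad $\R$ is also the free iterative monad on $H$
\cite{atwork}. We have not asked for a corresponding universal property when
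$H$ is not finitary, and it would be useful to find one.

\end{document}
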